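\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\drar}{\dashrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Boundedness of elliptic Calabi--Yau threefolds: a short proof]{A short proof of the boundedness of elliptic Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Filipazzi, Hacon, and Svaldi on the boundedness of elliptic Calabi--Yau threefolds.
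It does not use Gross's birational boundedness theorem, the cone conjecture, or deformations of flops.
Instead, one cocycle, attached to an ample divisor, controls both the generic fiber and the choice of the model.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\cc$.

Reid and Yau asked whether the number of topological types of Calabi--Yau threefolds is finite.
For threefolds fibered in curves of genus one, the first general result is due to Gross~\cite{Gro94}, who proved birational boundedness when the base is rational.
Filipazzi, Hacon, and Svaldi~\cite{FHS} then proved boundedness up to isomorphism, over any base.
The purpose of this paper is to give a simpler proof of their theorem.

By a \emph{Calabi--Yau threefold} we mean a normal projective threefold $X$ with canonical singularities, $K_X\sim 0$, and $h^1(\oo_X)=h^2(\oo_X)=0$.
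This includes the $\qq$-factorial terminal threefolds considered in~\cite{FHS}.
An \emph{elliptic Calabi--Yau threefold} is a triple $(X,S,f)$, where $f\colon X\to S$ is a contraction of such an $X$ onto a normal projective surface.
No section is assumed to exist.

\begin{theorem}[{cf.~\cite[Theorem~1.1]{FHS}}]\label{thm.main}
The set of elliptic Calabi--Yau threefolds $(X,S,f)$ is bounded.
\end{theorem}

\begin{corollary}\label{cor.main}
Elliptic Calabi--Yau threefolds fall into finitely many homeomorphism classes.
\end{corollary}

The earlier proofs known to us start from the boundedness of the bases, which rests on a theorem of Alexeev~\cite{Ale94}.
They then solve two separate problems.

The first is to control the generic fiber as a torsor under its Jacobian.
This is done by computing Tate--Shafarevich groups and studying them in families: see~\cite{DG94,Gro94} for rational bases, \cite[\S~6]{FHS} for Enriques bases, and~\cite{EFGMS} for abelian fibrations in general.

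The second is to pass from birational classes to isomorphism classes.
In~\cite{FHS} this combines boundedness up to flops~\cite{Fil24}, an extension of Kawamata's results on the relative cone conjecture~\cite{Kaw97}, and the deformation of movable cones.
Li and Zhao~\cite{LZ22} and Li~\cite{Li23} recast the step involving the cone conjecture in terms of Shokurov polytopes.
Once the first problem is solved, one can now also apply a theorem of Zhu~\cite{Zhu26}, whose proof bounds maps to moduli stacks of stable minimal models.
For related results on fourfolds, see~\cite{FX26}.

We keep Alexeev's theorem and use none of these solutions to the two problems.
The only other substantial input from birational geometry is Shokurov's finiteness of log models of a threefold, together with log abundance.
The rest is the classical theory of elliptic curves and Enriques surfaces, and basic Hodge theory.
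The proof is not effective, and we do not treat the companion result of~\cite{FHS} on threefolds of Kodaira dimension $2$.

\subsection*{Strategy of proof}
The bases and the Weierstrass equations of the Jacobians vary in finitely many families.
Let $E$ be the generic fiber of $f$, let $J$ be its Jacobian, and let $A$ be any ample divisor on $X$.
We make no attempt to bound the degree $n$ of $A|_E$.
We choose a geometric point $z$ with $n[z]\sim A|_E$ and study the Galois cocycle $\sigma\mapsto\sigma z-z$.
There are two steps.
\begin{itemize}
\item[(i)]
For an integer $N$ that depends only on the monodromy, $N$ times this cocycle is the cocycle of a point $w$ of $J$ having a multiple in the Mordell--Weil group.
Then $x\mapsto N(x-z)+w$ is a cover $E\to J$ of degree $N^2$, and $A|_E$ is proportional to the pull-back of $[w]$.
Reducing $w$ modulo the Mordell--Weil group, we move the support of $A$ into a fixed divisor on one of finitely many families of smooth threefolds; see \S\S~\ref{sec.cocycles}--\ref{sec.proof}.
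\item[(ii)]
The coefficients of $A$ remain uncontrolled, but this is harmless.
By Shokurov's theorem, all the boundaries with a fixed support together yield only finitely many families of ample models, and $X$ is one of these models; see \S~\ref{sec.models}.
\end{itemize}

Several ideas are borrowed.
The order of the argument (bases, Jacobians, torsors), and the roles of $K_X\sim0$ and $h^2(\oo_X)=0$ in controlling torsors, come from~\cite{DG94,Gro94}.
The exponential sequence and the multiplication map to the Jacobian are also used in~\cite{EFGMS}.
The link between sections and parabolic cohomology is classical for elliptic surfaces, see~\cite{CZ79}.
Reduction modulo the Mordell--Weil group is Kawamata's idea~\cite{Kaw97}, and it is combined with Shokurov polytopes in~\cite{Li23}.
For an earlier use of finiteness of models in a boundedness problem, see~\cite{MST20}.
What we believe to be new is the use of the cocycle of the polarization to solve the two problems at once.

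\section{Preliminaries}

\subsection{Terminology and conventions}
We use the terminology of~\cite{KM98}.
A contraction is a projective morphism $f\colon X\to Y$ with $f_*\oo_X=\oo_Y$.
If $\psi\colon W\drar X$ is a birational map of normal projective varieties, then $\psi$ is defined in codimension $1$, so the pull-back $\psi^*A$ of a $\qq$-Cartier divisor makes sense.
On a curve of genus one, $[x]$ denotes the divisor of a point $x$, while sums without brackets refer to the group law.

For a Calabi--Yau threefold $X$, we fix a generator $\Omega$ of $\omega_X$.
As $X$ is canonical, $\Omega$ is regular on every smooth model of $X$.
As $X$ has rational singularities, a resolution of $X$ has no non-zero holomorphic $1$-forms or $2$-forms.
Hence
\begin{equation}\label{eq.vanishing}
h^1(\oo_Y)=h^2(\oo_Y)=0
\end{equation}
for every smooth projective $Y$ admitting a dominant rational map $X\drar Y$.

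\subsection{Boundedness}\label{ssec.bounded}
A set of triples $(X,S,f)$ is \emph{bounded} if there are projective morphisms $\mathcal X\to\mathcal S\to T$, with $T$ of finite type, such that each triple is isomorphic to $\mathcal X_t\to\mathcal S_t$ for some closed point $t\in T$.
Boundedness of a set of varieties is defined in the same way.

To \emph{refine} a variety $T$ is to replace it with a smooth affine variety that is \'etale over $T$, and to pull back all families.
By Noetherian induction, one may refine the base finitely many times in a proof of boundedness.
After refining, any finite collection of varieties, morphisms, and divisors over the geometric generic point spreads out over $T$.
We may assume that the closed fibers inherit the usual properties: integrality, normality, smoothness, birationality of a morphism, and exceptionality or semi-ampleness of a divisor.
Moreover, the resulting data over a very general closed point are isomorphic to the data over the geometric generic point, via an isomorphism of fields $\cc\simeq\overline{\cc(T)}$.

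\subsection{Two results from the minimal model program}

\begin{theorem}[{\cite[Theorem~6.9]{Ale94}}]\label{thm.alexeev}
Fix $\epsilon>0$.
Consider the projective $\epsilon$-lc surface pairs $(S,\Delta)$ with $\Delta\geq0$ and $K_S+\Delta\equiv0$, other than those where $\Delta=0$ and $S$ has at worst Du Val singularities.
Then the surfaces $S$ form a bounded set.
\end{theorem}

The next statement is Shokurov's geography of log models, \cite[\S~6]{Sho96} and \cite[Theorem~3.4]{SC11}, combined with log abundance for threefolds~\cite{KMM94}.

\begin{theorem}\label{thm.shokurov}
Let $W$ be a smooth projective threefold with $h^0(K_W)\neq0$.
Let $Q$ be a rational polytope of effective divisors $\Delta$ such that $(W,\Delta)$ is klt.
Then $Q$ is a finite union of rational polytopes $Q_j$, and there are birational morphisms of normal projective varieties $p\colon Z\to W$ and $q_j\colon Z\to Y_j$, such that for every rational $\Delta\in Q_j$
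\begin{equation}\label{eq.zariski}
p^*(K_W+\Delta)=q_j^*M_{j,\Delta}+F_{j,\Delta},
\end{equation}
where $M_{j,\Delta}$ is semi-ample and $F_{j,\Delta}$ is effective and $q_j$-exceptional.
\end{theorem}

\section{Finiteness of ample models in a family}\label{sec.models}

In this section, we show that a Calabi--Yau threefold is controlled by the support of an ample divisor, seen on any smooth birational model.

\begin{lemma}\label{lem.model}
Let $X$ be a Calabi--Yau threefold, $A$ an ample $\qq$-divisor on $X$, and $\psi\colon W\drar X$ a birational map with $W$ smooth and projective.
If $D\sim_\qq\psi^*A$, then $\psi$ is the map defined by $|m(K_W+D)|$ for $m$ sufficiently divisible.
\end{lemma}

\begin{proof}
We may take $D=\psi^*A$ and $K_W=\ddiv_W\Omega\geq0$.
Since $W$ is smooth, $\Omega$ vanishes along every divisor that is exceptional over $W$.
It vanishes along no prime divisor of $X$, so all of these appear on $W$.
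For a rational function $u$, it follows that
\[
\ddiv_Xu+mA\geq0\quad\Longleftrightarrow\quad\ddiv_Wu+m(K_W+D)\geq0 .
\]
Indeed, in one direction we pull back and add $mK_W$, and in the other we push forward.
\end{proof}

\begin{proposition}\label{prop.criterion}
Let $\mathcal W\to\mathcal S\to T$ be projective morphisms of varieties, with $\mathcal W\to T$ a smooth family of threefolds, and let $\Sigma$ be a reduced divisor on $\mathcal W$.
After refining $T$, the set of elliptic Calabi--Yau threefolds $(X,S,f)$ with the following property is bounded:
for some $t\in T$ we have $S=\mathcal S_t$, and there are a birational map $\psi\colon\mathcal W_t\drar X$ over $S$, an ample $\qq$-divisor $A$ on $X$, and an effective $\qq$-divisor $D\sim_\qq\psi^*A$ supported on $\Sigma_t$.
\end{proposition}

\begin{proof}
Refine $T$ so that the components $\Sigma_i$ of $\Sigma$ restrict to prime divisors on all fibers.
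We may assume that the set in question is non-empty, so that $h^0(K_{\mathcal W_t})=1$ for one, and hence every, $t$.
Apply Theorem~\ref{thm.shokurov} to the geometric generic fiber and the cube $Q=\sum_i[0,\delta]\Sigma_i$, for a small rational $\delta>0$.
Spread out $Z$, $p$, the $q_j$, and the finitely many decompositions~\eqref{eq.zariski} in which $\Delta$ is a vertex of $Q_j$.
For each $j$ and each non-empty set $I$ of vertices of $Q_j$, let
\[
\mathcal Z\to\mathcal X_{j,I}\to\mathcal S
\]
be the contraction over $\mathcal S$ defined by the semi-ample divisor $\sum_{\Delta\in I}q_j^*M_{j,\Delta}$.
Refine $T$ so that the finitely many families $\mathcal X_{j,I}\to T$ have normal fibers.

Let $X$, $t$, $\psi$, $A$, $D$ be as in the statement; we now work over $t$.
After rescaling $A$ and $D$, we have $D\in Q_j$ for some $j$.
Thus $D=\sum_{\Delta\in I}\lambda_\Delta\Delta$ for a set $I$ of vertices of $Q_j$ and positive rational numbers $\lambda_\Delta$ with sum $1$.
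Take the same convex combination of the equalities~\eqref{eq.zariski}.
For $m$ sufficiently divisible, it shows that the moving part of $|mp^*(K_{\mathcal W_t}+D)|$ is the free system $|m\sum\lambda_\Delta q_j^*M_{j,\Delta}|$.

By Lemma~\ref{lem.model}, this system defines $\psi\circ p$.
So $\psi\circ p\colon\mathcal Z_t\to X$ is a morphism, and it contracts exactly the curves on which all the $q_j^*M_{j,\Delta}$ with $\Delta\in I$ have degree $0$.
These curves are vertical over $S$, because $\psi$ is a map over $S$.
Hence the contractions $\mathcal Z_t\to X$ and $\mathcal Z_t\to(\mathcal X_{j,I})_t$ contract the same curves, and $X\simeq(\mathcal X_{j,I})_t$ over $S$.
\end{proof}

\section{Parabolic cocycles and sections}\label{sec.cocycles}

Let $S$ be a normal projective surface, and let $\Gamma\subset S$ be a curve, possibly reducible, such that $U=S\setminus\Gamma$ is smooth.
Let $g\colon J_U\to U$ be a smooth family of elliptic curves with a zero section, and let $J(U)$ be its group of sections.
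Set $\pi=\pi_1(U)$, and let $V\simeq\zz^2$ be the $\pi$-module given by the first homology of a fiber.
Let $\gamma_1,\dots,\gamma_k\in\pi$ be meridians around general points of the components of $\Gamma$.
For $\Lambda=\qq$ or $\qq/\zz$, we call a cocycle $\xi\colon\pi\to V\otimes\Lambda$ \emph{parabolic} if
\[
\xi(\gamma_i)\in(\gamma_i-1)(V\otimes\Lambda)\qquad\text{for all }i.
\]
This says that the class of $\xi$ vanishes on every meridian.

Over the universal cover $\widetilde U$ of $U$, the family $J_U$ is the quotient of its Lie algebra by $V$, and its group of torsion sections is $V\otimes\qq/\zz$.
A \emph{division section} is a section $w$ over $\widetilde U$ such that $mw\in J(U)$ for some $m>0$.
Since multiplication by $m$ is finite and \'etale, $w$ is an algebraic section over a finite \'etale cover of $U$.

\begin{proposition}\label{prop.cocycle}
Assume that $J_U$ has a smooth projective compactification $\bar J$ with $h^2(\oo_{\bar J})=0$.
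There is an integer $N>0$, depending only on the isomorphism class of $(\pi,V,\gamma_1,\dots,\gamma_k)$, with the following property:
for every parabolic cocycle $\xi\colon\pi\to V\otimes\qq/\zz$, there is a division section $w$ such that
\[
N\xi(\gamma)=\gamma w-w\qquad\text{for all }\gamma\in\pi .
\]
\end{proposition}

\begin{proof}
{\bf Step 1.} {\it We choose $N$ so that $N\xi$ lifts to a parabolic cocycle $\tilde\xi\colon\pi\to V\otimes\qq$.}

Fix a finite presentation of $\pi$.
Take as unknowns the values of a cocycle on the generators, together with vectors $v_1,\dots,v_k$.
The relations of $\pi$ and the conditions $\xi(\gamma_i)=(\gamma_i-1)v_i$ form a finite homogeneous linear system with integer coefficients, independent of $\Lambda$.
In Smith normal form it reads $d_1x_1=\dots=d_lx_l=0$, with $d_i>0$ and the other variables free.
If $N=d_1\cdots d_l$, then $N$ times any solution in $\qq/\zz$ lifts to a solution in $\qq$.

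\medskip
{\bf Step 2.} {\it We show that the class of $\tilde\xi$ comes from $H^2(\bar J,\qq)$.}

The involution $-1$ of $J_U$ acts on $R^ig_*\qq$ by $(-1)^i$, and $R^1g_*\zz\simeq V$ by Poincar\'e duality.
So the Leray spectral sequence identifies $H^1(\pi,V\otimes\qq)$ with the anti-invariant part $H^2(J_U,\qq)^-$, compatibly with base change.
Let $\alpha\in H^2(J_U,\qq)^-$ correspond to $\tilde\xi$.

Let $C$ be a general hyperplane section of $S$, let $C^\circ=C\cap U$, and let $J_C\to C$ be a smooth projective surface extending $J_{C^\circ}\to C^\circ$.
The loops around the punctures of $C^\circ$ are meridians of $\Gamma$.
As $\tilde\xi$ is parabolic, $\alpha$ vanishes over a small punctured disk around each puncture.
By the Mayer--Vietoris sequence, $\alpha|_{J_{C^\circ}}$ extends to $J_C$.

Recall that, on a smooth variety, a class in $H^2$ extends to a given smooth compactification if and only if it lies in the step $\mathrm W_2$ of the weight filtration \cite[Corollaire~3.2.17]{Del71}.
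The map $\pi_1(C^\circ)\to\pi$ is surjective by the Lefschetz theorem \cite[Theorem~1.1]{FL81}.
Therefore the restriction
\[
H^2(J_U,\qq)^-\to H^2(J_{C^\circ},\qq)^-
\]
is injective.
It is a morphism of mixed Hodge structures, so it is strict for the weight filtration \cite[Th\'eor\`eme~2.3.5]{Del71}.
The image of $\alpha$ lies in $\mathrm W_2$, hence so does $\alpha$, and $\alpha$ extends to $\bar J$.

\medskip
{\bf Step 3.} {\it We construct $w$.}

Since $h^2(\oo_{\bar J})=0$, we have $m\alpha=c_1(L)$ for some $m>0$ and some algebraic line bundle $L$ on $J_U$.
As $\alpha$ is anti-invariant, $L$ has degree $0$ on the fibers, so it defines a section $P\in J(U)$.
Write $P=\exp\widetilde P$ over $\widetilde U$.
The cocycle $\gamma\mapsto\gamma\widetilde P-\widetilde P\in V$ represents the class of the normal function $P$.
Up to a sign convention, this is the Leray component of $c_1(L)$ in $H^1(U,V)$, see \cite[\S~8.2.2]{Voi03}.
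Replacing $P$ with $-P$ if necessary, we find $v\in V\otimes\qq$ with
\[
\tilde\xi(\gamma)=\tfrac1m(\gamma\widetilde P-\widetilde P)+\gamma v-v\qquad\text{for all }\gamma\in\pi.
\]
Then $w=\exp(\frac1m\widetilde P+v)$ is the required division section.
\end{proof}

\section{Elliptic threefolds}\label{sec.elliptic}

Let $(X,S,f)$ be an elliptic Calabi--Yau threefold.
We write $\kk=\cc(S)$, $E$ for the generic fiber of $f$, and $J$ for the Jacobian of $E$.
For a prime divisor $C\subset S$, let $\kk_C$ be the fraction field of a strict henselization of $\oo_{S,C}$.

\subsection{Weierstrass equations}
A non-zero rational $2$-form $\theta$ on $S$ gives a regular differential $\Omega/\theta$ on $E$, and hence on $J$.
There are unique $a,b\in\kk$ such that
\[
(J,\Omega/\theta)\simeq(y^2=x^3+ax+b,\ dx/y).
\]
Replacing $\theta$ with $u\theta$ replaces $(a,b)$ with $(u^4a,u^6b)$.
The following lemma is a well-known form of Kodaira's canonical bundle formula.
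For the facts about models of genus one curves used in this section, see \cite[Chapters~9--10]{Liu02} and \cite[Chapters~III and~V]{BHPV}.

\begin{lemma}\label{lem.weierstrass}
With this notation, the following hold:
\begin{enumerate}
\item $E(\kk_C)\neq\emptyset$ for every prime divisor $C\subset S$;
\item $a\in H^0(S,-4\ddiv\theta)$ and $b\in H^0(S,-6\ddiv\theta)$; and
\item there is $\Delta\geq0$ such that $(S,\Delta)$ is $\frac1{12}$-lc and $K_S+\Delta\sim_\qq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a crepant terminal model, we may assume that $X$ has isolated singularities.
Let $R$ be the valuation ring of $\kk_C$, and let $\theta_0$ generate $\omega_S$ at the generic point of $C$.
Then $X_R$ is regular, and $\Omega/\theta_0$ generates its relative dualizing sheaf.
In particular, $X_R$ is relatively minimal.
If its closed fiber were a multiple fiber $mF$ with $m>1$, then $\oo_F(F)$ would have order $m$, whereas adjunction gives $\oo_F(F)\simeq\omega_F\simeq\oo_F$.
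So, by Kodaira's classification, the closed fiber has a component of multiplicity one, and Hensel's lemma gives~(1).
Thus $X_R$ is the minimal regular model of $J$ over $R$, and $\Omega/\theta_0$ is the differential of a minimal Weierstrass equation.
The coefficients attached to $\theta_0$ therefore lie in $R$, which gives~(2).

For (3), let $\mu(a,b)$ be the covolume of the period lattice of $dx/y$, and set $\nu(a,b)=(|a|^6+|b|^4)^{1/12}$.
The product $\mu\nu$ is invariant under $(a,b)\mapsto(u^4a,u^6b)$, so it is a positive continuous function of the $j$-invariant.
It tends to infinity with $j$: the lattice $\zz+\tau\zz$ has covolume $\operatorname{Im}\tau$, and its pair $(a,b)$ has a non-zero limit as $\operatorname{Im}\tau\to\infty$.
Hence $\mu\nu$ is bounded below by a positive constant, and integration along the fibers of $f$ gives
\[
\int_S\nu(a,b)^{-1}|\theta|^2\leq\mathrm{const}\cdot\int_X|\Omega|^2<\infty .
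\]
The mean of $|\lambda_1a^3+\lambda_2b^2|^{-1/6}$ over the unit sphere of $\cc^2$ is a finite constant times $\nu(a,b)^{-1}$.
By Fubini's theorem, $|G|^{-1/6}|\theta|^2$ is integrable for some non-zero $G=\lambda_1a^3+\lambda_2b^2$.
Set
\[
\Delta=\tfrac1{12}\ddiv G-\ddiv\theta .
\]
Then $K_S+\Delta\sim_\qq0$, and $\Delta\geq0$ by~(2).
The same formula gives the crepant pull-back of $\Delta$ to any resolution of $S$.
Its coefficients lie in $\frac1{12}\zz$, and they are less than $1$ by integrability.
\end{proof}

\subsection{The bases and the Jacobians}

\begin{proposition}\label{prop.bases}
The bases of elliptic Calabi--Yau threefolds form a bounded set.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.weierstrass}(3) and Theorem~\ref{thm.alexeev}, we may assume that $S$ has Du Val singularities and $K_S\equiv0$.
By~\eqref{eq.vanishing}, its minimal resolution $S'$ is an Enriques surface.
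So $\Num(S')$ is the even unimodular lattice of signature $(1,9)$.
The hyperplanes orthogonal to all the $(-2)$-vectors of this lattice cut the positive cone into chambers.
These chambers are permuted transitively by isometries of the lattice, and the closure of each is spanned by ten primitive integral vectors, see~\cite{Vin75} and \cite[Chapter~II]{CD89}.

Let $h$ be the pull-back to $S'$ of an ample class on $S$.
Write $h=\sum h_i\omega_i$, where $h_i\geq0$ and $\omega_1,\dots,\omega_{10}$ span a closed chamber, and set $h'=\sum_{h_i>0}\omega_i$.
The number $(h')^2$ belongs to a fixed finite set.
It is positive, since $h^2>0$ and $\omega_i\cdot\omega_j\geq0$ for all $i,j$.
An irreducible curve $C\subset S'$ has $C^2=-2$ or $C^2\geq0$, and in either case no two of the numbers $\omega_i\cdot C$ have opposite signs.
Hence $h'$ is nef, and it vanishes on the same curves as $h$.

As $S$ has rational singularities, $h'$ descends to an ample Cartier divisor on $S$, of bounded degree.
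A fixed multiple of it is free by effective base point freeness \cite[Theorem~1.1]{Kol93}.
A further fixed multiple is very ample, by vanishing and Castelnuovo--Mumford regularity.
\end{proof}

\begin{corollary}\label{cor.jacobians}
There are finitely many flat projective families of normal surfaces $\mathcal S\to T$, each with a relatively very ample sheaf $\oo(1)$ and sections $a$ of $\oo(12)$ and $b$ of $\oo(18)$, such that $4a^3+27b^2$ is non-zero on each fiber and the following holds.
For every elliptic Calabi--Yau threefold $(X,S,f)$, there is a point $t$ of one of the bases $T$ such that $S\simeq\mathcal S_t$ and $J$ is the curve $y^2=x^3+a_tx+b_t$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop.bases}, the surfaces $S$ are fibers of finitely many families of normal surfaces in projective space.
Let $\rho\colon S\to\mathbb P^2$ be a finite linear projection, $H$ the pull-back of the line at infinity, and $\theta$ the pull-back of the standard $2$-form on $\mathbb A^2$.
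Then $\ddiv\theta\geq-3H$.
By Lemma~\ref{lem.weierstrass}(2), the coefficients $a$ and $b$ are sections of $\oo_S(12)$ and $\oo_S(18)$.
Stratify the families so that they are flat and the direct image of $\oo(12)\oplus\oo(18)$ is a vector bundle compatible with base change.
We take for $T$ the open subset of its total space where $4a^3+27b^2$ is not the zero section.
\end{proof}

\subsection{The cover attached to an ample divisor}
Let $U=S\setminus\Gamma$ be as in \S~\ref{sec.cocycles}, and assume that $J$ extends to a smooth family $J_U\to U$.
A divisor $L$ of degree $n>0$ on $E$ gives a dominant map $E\to J$, $x\mapsto n[x]-L$.
So, by~\eqref{eq.vanishing}, every smooth projective compactification $\bar J$ of $J_U$ satisfies
\begin{equation}\label{eq.jacobian}
h^1(\oo_{\bar J})=h^2(\oo_{\bar J})=0 .
\end{equation}
Let $N$ be the integer given by Proposition~\ref{prop.cocycle}.

\begin{proposition}\label{prop.cover}
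Let $P_1,\dots,P_r$ generate $J(U)$, with $r\geq1$, and let $A$ be an ample Cartier divisor on $X$.
Then there is a $\kk$-morphism $\phi\colon E\to J$ of degree $N^2$ such that:
\begin{enumerate}
\item the normalization $W_U$ of $J_U$ in $\kk(E)=\cc(X)$ is \'etale over $J_U$, and $W_U\to U$ has connected fibers; and
\item $A|_E\sim_\qq\phi^*B$ for an effective $\qq$-divisor $B$ on $J$ supported on the points $0,rP_1,\dots,rP_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n=\deg A|_E$, and choose $z\in E(\overline\kk)$ with $n[z]\sim A|_E$.
Then $\xi(\sigma)=\sigma z-z$ is a cocycle on $\Gal(\overline\kk/\kk)$ with values in $J[n]$.

\medskip
{\bf Step 1.} {\it We show that $\xi$ gives a parabolic cocycle on $\pi$.}

Let $C\subset S$ be a prime divisor.
Choose any embedding $\kk_C\subset\overline\kk$ over $\kk$, and let $I=\Gal(\overline\kk/\kk_C)$ be the corresponding inertia group.
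By Lemma~\ref{lem.weierstrass}(1), there is a point $e\in E(\kk_C)$, and then $n(z-e)\in J(\kk_C)$.
The sections of the identity component of the N\'eron model form a subgroup of finite index in $J(\kk_C)$, and this subgroup is divisible by Hensel's lemma.
So $mn(z-e)=mne'$ for some $m>0$ and $e'\in J(\kk_C)$.
The point $u=z-e-e'$ is torsion, and
\begin{equation}\label{eq.inertia}
\xi(\sigma)=\sigma u-u\qquad\text{for all }\sigma\in I .
\end{equation}

If $C$ meets $U$, then $I$ acts trivially on the torsion of $J$, so $I$ fixes $z$.
By purity of the branch locus, $z$ is defined over the maximal extension $\kk'$ of $\kk$ that is \'etale over $U$.
View $\kk'$ as a field of meromorphic functions on $\widetilde U$.
Then $\pi$ maps to $\Gal(\kk'/\kk)$ with dense image, and each $\gamma_i$ maps into an inertia group of the corresponding component of $\Gamma$.
By~\eqref{eq.inertia}, the induced cocycle $\pi\to V\otimes\qq/\zz$ is parabolic.

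\medskip
{\bf Step 2.} {\it We construct $\phi$.}

By Proposition~\ref{prop.cocycle}, there is a division section $w\in J(\kk')$ with
\[
\gamma w-w=N(\gamma z-z)\qquad\text{for all }\gamma\in\pi .
\]
Write $w=\sum c_iP_i$ in $J(\kk')\otimes\qq$.
Subtracting an element of $J(U)$ from $w$, we may assume that $0\leq c_i<1$ for all $i$.
The morphism
\[
\phi(x)=N(x-z)+w
\]
is defined over $\kk'$ and invariant under $\pi$, so it is defined over $\kk$.
Take a finite \'etale cover $U'\to U$ over which $z$ is a rational section and $w$ is a section.
Over $U'$, the choice of $z$ as origin identifies $W_U\to J_U$ with the map $x\mapsto Nx+w$ of $J_{U'}$.
This proves~(1).

The effective $\qq$-divisor
\[
B_0=\Bigl(1-\sum_i\frac{c_i}r\Bigr)[0]+\sum_i\frac{c_i}r\,[rP_i]
\]
has degree $1$, and its sum in $J(\overline\kk)\otimes\qq$ is $w$.
Hence $B_0\sim_\qq[w]$ over $\overline\kk$.
Since $\phi^{-1}(w)=z+J[N]$, we obtain
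\[
\phi^*B_0\sim_\qq N^2[z]\sim_\qq\frac{N^2}{n}A|_E
\]
over $\overline\kk$.
As $\Pic(E)\to\Pic(E_{\overline\kk})$ is injective, (2) holds with $B=\frac n{N^2}B_0$.
\end{proof}

\section{Proof of the main results}\label{sec.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Fix a family $(\mathcal S\to T,a,b)$ as in Corollary~\ref{cor.jacobians}.
It suffices to bound the triples $(X,S,f)$ that correspond to points of $T$.
By \S~\ref{ssec.bounded}, we may assume that $T$ is irreducible, and we refine it whenever needed.

\medskip
{\bf Step 1.} {\it We choose $U$ and generators of the Mordell--Weil group in the family.}

Choose a hypersurface section $\Gamma\subset\mathcal S$ that contains no fiber, but contains the zeros of $4a^3+27b^2$ and the singular points of the fibers.
Over $\mathcal U=\mathcal S\setminus\Gamma$, the Weierstrass equation defines a smooth family of elliptic curves $\mathcal J\to\mathcal U$.
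Extend it to a projective morphism $\bar{\mathcal J}\to\mathcal S$, with $\bar{\mathcal J}$ smooth over $T$.
We may assume that some triple corresponds to a point of $T$.
Then~\eqref{eq.jacobian} holds for one fiber of $\bar{\mathcal J}\to T$, and hence for all of them.
Thus $\Pic(\bar{\mathcal J}_t)=H^2(\bar{\mathcal J}_t,\zz)$ for every $t$.

Spread out generators of the Picard group of the geometric generic fiber to line bundles $\mathcal L_1,\dots,\mathcal L_r$ on $\bar{\mathcal J}$.
They generate $\Pic(\bar{\mathcal J}_t)$ for very general $t$.
Since their Chern classes are locally constant, they do so for every $t$.
On the generic fiber of $\mathcal J\to\mathcal U$, we can write $\mathcal L_i\simeq\oo([P_i]+e_i[0])$, with $P_i$ a rational point and $e_i\in\zz$.
Enlarge $\Gamma$ so that the $P_i$ are sections over $\mathcal U$, these isomorphisms hold on $\mathcal J$, and each $\mathcal L_i$ is trivial along the zero section over $\mathcal U$.

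The group $\Pic(\bar{\mathcal J}_t)$ surjects onto $\Pic(\mathcal J_t)$.
So it surjects onto the Picard group of the generic fiber of $\mathcal J_t\to\mathcal U_t$ and, via the zero section, onto $\Pic(\mathcal U_t)$.
Therefore, for every $t$, the $P_{i,t}$ generate the group of sections of $\mathcal J_t\to\mathcal U_t$, and $\Pic(\mathcal U_t)=0$.

\medskip
{\bf Step 2.} {\it We construct finitely many families of covers.}

We may assume that $(\mathcal S,\Gamma)$ has a log resolution that is an isomorphism over $\mathcal U$ and is log smooth over $T$.
By Ehresmann's theorem for pairs, $\mathcal U\to T$ and $\mathcal J\to T$ are topologically locally trivial, and the isomorphism class of $(\pi,V,\gamma_1,\dots,\gamma_k)$ is independent of $t$.
So one integer $N$ works in Proposition~\ref{prop.cocycle} for every $t$.

As $\pi_1(\mathcal J_t)$ is finitely generated, $\mathcal J_t$ has finitely many connected \'etale covers of degree $N^2$.
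Spread out those of the geometric generic fiber to finite \'etale covers of $\mathcal J$.
Their restrictions give all the connected \'etale covers of degree $N^2$ of $\mathcal J_t$ for very general $t$, and hence, by local triviality, for every $t$.

Extend each of these covers of $\mathcal J$ to a projective morphism $\mathcal W\to\bar{\mathcal J}$, with $\mathcal W$ smooth over $T$.
Let $\Sigma\subset\mathcal W$ be the reduced divisor formed by the preimage of $\Gamma$ and the closures of the preimages of the sections $0,rP_1,\dots,rP_r$ of $\mathcal J\to\mathcal U$.
Refine $T$ so that Proposition~\ref{prop.criterion} applies to each of the finitely many pairs $(\mathcal W,\Sigma)$.

\medskip
{\bf Step 3.} {\it We check that every triple has the property in Proposition~\ref{prop.criterion}.}

Let $(X,S,f)$ correspond to $t\in T$, set $U=\mathcal U_t$, and let $A$ be an ample Cartier divisor on $X$.
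Take $\phi$, $W_U$, and $B$ as in Proposition~\ref{prop.cover}.
The cover $W_U\to\mathcal J_t$ is one of those listed in Step~2.
So, for one of the families $\mathcal W$, the morphism $h\colon\mathcal W_t\to S$ satisfies $h^{-1}(U)=W_U$.
This gives a birational map $\psi\colon\mathcal W_t\drar X$ over $S$.

Let $D_0$ be the closure of $\phi^*B$ in $\mathcal W_t$.
It is effective and supported on $\Sigma_t$.
By Proposition~\ref{prop.cover}(2),
\[
\psi^*A\sim_\qq D_0+F
\]
for a $\qq$-divisor $F$ that is vertical over $S$.
Since $W_U\to U$ is smooth with connected fibers, every vertical prime divisor on $W_U$ is pulled back from $U$.
It is then principal, because $\Pic(U)=0$.
Thus we may take $F$ supported on $h^{-1}(\Gamma_t)$.
For $l\gg0$, the divisor
\[
D=D_0+F+l\,h^*\Gamma_t\sim_\qq\psi^*(A+l\,f^*\Gamma_t)
\]
is effective and supported on $\Sigma_t$.
Finally, $A+l\,f^*\Gamma_t$ is ample, as $\Gamma_t$ is an ample Cartier divisor on $S$.
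Hence $(X,S,f)$ belongs to one of the finitely many bounded sets given by Proposition~\ref{prop.criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
The fibers of a projective morphism over a base of finite type fall into finitely many homeomorphism classes \cite[Corollaire~5.1]{Ver76}.
As in~\cite{FHS}, we apply this to the family given by Theorem~\ref{thm.main}.
\end{proof}

\end{document}
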